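\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Three colors for translates of a convex body: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dam\'asdi and P\'alv\"olgyi proved that for every planar convex body $C$ there is an $m$ such that every finite planar point set has a three-coloring in which each translate of $C$ with at least $m$ of the points sees two colors. We give a short elementary proof. It uses neither the Erd\H{o}s--Sands--Sauer--Woodrow conjecture nor the Illumination conjecture, and it needs no separate argument for parallelograms. It also shows that $m=2400$ works for every $C$, which answers their question on the existence of a universal $m$.
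\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $C$ be a convex body and $P$ a finite set of points in the plane. Then $P$ has a three-coloring in which every translate of $C$ that contains at least $m=2400$ points of $P$ contains two points of different colors.
\end{theorem}

With $m$ depending on $C$, this is the main result of Dam\'asdi and P\'alv\"olgyi \cite{DP}, who asked whether the dependence can be removed. Here a \emph{convex body} is a compact convex set with nonempty interior; other convex sets are covered by Remark \ref{rem:sets}.

The problem goes back to the work of Pach \cite{Pach80} on decomposing multiple coverings. It concerns the hypergraph on $P$ whose edges are the subsets with at least $m$ elements cut out by translates of $C$. Two kinds of colorings play a role.

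\begin{definition}
A coloring of the vertices of a hypergraph is \emph{proper} if no edge is monochromatic, and \emph{polychromatic} if every color appears in every edge.
\end{definition}

If $C$ is a convex polygon and $m=m(C)$ is large, then a proper two-coloring exists \cite{Pach86,TT07,PT10}. If $C$ is a disk, then two colors do not suffice for any $m$ \cite{PP}, so the number of colors in Theorem \ref{thm:main} is optimal. For disks of arbitrary radii even three colors do not suffice \cite{DPfour}. We refer to the survey \cite{survey} for further results.

Three-colorability was first established for unit disks \cite{DPdisk}, and then in general in \cite{DP}, which contains the only earlier proof for all convex bodies that we know of. That proof reduces the problem to a small square, and cuts the boundary of $C$ into three arcs whose translates behave like pseudolines. This step uses Levi's solution of the planar Illumination conjecture \cite{Levi}, and it fails for parallelograms, for which \cite{Pach86} is invoked. Each of the three resulting families has a polychromatic three-coloring \cite{KP}, but the Union Lemma of \cite{DP} can merge only two of these into a proper three-coloring. Most of the work goes into eliminating the third family. This is done by strengthening the theorem of Bousquet, Lochet and Thomass\'e \cite{BLT} that settled the Erd\H{o}s--Sands--Sauer--Woodrow conjecture. (For a recent fixed-point proof of that conjecture, see \cite[Appendix~B]{CN}.)

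We do not eliminate any family. We use twelve of them, and observe that \emph{only $O(m)$ points lie in $m$-element edges of three different families}. This follows by a double count from the fact that two translates cross at most twice. These few points can be colored at random. Every other point takes part in at most two families, and this is all that the argument of the Union Lemma needs.

This observation is the new ingredient; the others have well-known sources. The grid reduction and the duality between points and translates are due to Pach \cite{Pach86}. Splitting the translates into pseudohalfplane families, and merging polychromatic colorings by giving each point a color it has not received, are ideas from \cite{DP}. Section \ref{sec:one} reproves a special case of the pseudohalfplane theorem of Keszegh and P\'alv\"olgyi \cite{KP}, by the shallow hitting set method of Smorodinsky and Yuditsky \cite{SY}. The random coloring is the classical argument of Erd\H{o}s \cite{Erdos}. All of these steps are proved in full below. The only result we quote is John's theorem, and it serves only to make $m$ independent of $C$.

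\smallskip
Section \ref{sec:tools} contains our three tools:
\begin{itemize}
\item a polychromatic coloring for orders in which each pair swaps at most once (Section \ref{sec:one}),
\item the double count for orders in which each pair swaps at most twice (Section \ref{sec:two}),
\item a comparison of the radial functions of two translates (Section \ref{sec:radial}).
\end{itemize}
Section \ref{sec:proof} derives Theorem \ref{thm:main} from them, and Section \ref{sec:open} lists two open questions.

\section{Tools}\label{sec:tools}

Let $\pi_1,\dots,\pi_N$ be a sequence of linear orders of a finite set $V$. Two elements \emph{swap} at $t$ if their relative order is different in $\pi_t$ and in $\pi_{t+1}$. A \emph{block} is a set of consecutive terms of the sequence. For $s\le |V|$, the \emph{$s$-prefix} of an order is the set of its first $s$ elements; for $s>|V|$ there is no $s$-prefix. Restricting the orders to a subset of $V$ does not change the number of swaps of any pair in that subset.

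\subsection{Orders with one swap}\label{sec:one}

\begin{lemma}[cf.\ \cite{KP,SY}]\label{lem:shallow}
Suppose that any two elements swap at most once in $\pi_1,\dots,\pi_N$, and let $1\le s\le |V|$. Then some set $H\subseteq V$ meets the $s$-prefix of every $\pi_t$ in one or two elements.
\end{lemma}

\begin{proof}
Let $E_t$ be the $s$-prefix of $\pi_t$. Call an element a \emph{leader} if it is first in at least one of the orders. Every $E_t$ contains a leader, so we can take an inclusion-minimal set $H$ of leaders that meets every $E_t$. By minimality, for each $h\in H$ there is an index $t_h$ with $E_{t_h}\cap H=\{h\}$.

Suppose that some $E_t$ contains three elements of $H$. Their indices differ from each other and from $t$, so two of them lie on the same side of $t$. Reversing the sequence if necessary, we get $a,b\in E_t\cap H$ with $t_a<t_b<t$. As $a$ precedes $b$ in $\pi_{t_a}$ and $b$ precedes $a$ in $\pi_{t_b}$, the element $b$ precedes $a$ in all later orders. Hence the leader $a$ is first in some $\pi_r$ with $r<t_b$.

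Since $|E_t|=|E_{t_b}|$ and $a\in E_t\setminus E_{t_b}$, there is a $d\in E_{t_b}\setminus E_t$. Now $a$ precedes $d$ in $\pi_r$, follows it in $\pi_{t_b}$, and precedes it again in $\pi_t$. Thus $a$ and $d$ swap at least twice, a contradiction.
\end{proof}

To distinguish the following polychromatic coloring from our final coloring, we call its colors \emph{labels}.

\begin{corollary}\label{cor:labels}
If any two elements swap at most once in $\pi_1,\dots,\pi_N$, then $V$ can be labeled with $1,2,3$ so that every $5$-prefix contains all three labels.
\end{corollary}

\begin{proof}
We may assume that $|V|\ge5$. Apply Lemma \ref{lem:shallow} to $V$ with $s=5$ to get $H_1$, and then to $V\setminus H_1$ with $s=3$ to get $H_2$. Label $H_1$ with $1$, $H_2$ with $2$, and the rest with $3$. The $5$-prefix of an order contains an element of $H_1$ and the first three elements of $V\setminus H_1$. Both $2$ and $3$ occur among the labels of these three.
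\end{proof}

\subsection{Orders with two swaps}\label{sec:two}

The next lemma is the key to the proof.

\begin{lemma}[Three Block Lemma]\label{lem:three}
Suppose that any two elements swap at most twice in $\pi_1,\dots,\pi_N$. Fix three disjoint blocks and a positive integer $m$. Let $Y$ be the set of elements that belong to some $m$-prefix in each of the three blocks. Then $|Y|<6m$.
\end{lemma}

\begin{proof}
For each $p\in Y$ choose three $m$-prefixes containing $p$, one from each block, and let $A(p)$ be their union. It has at most $3(m-1)$ elements besides $p$.

Suppose that $q\notin A(p)$ and $p\notin A(q)$ for some $p,q\in Y$. Then each of the three blocks contains an order in which $p$ precedes $q$, and also one in which $q$ precedes $p$. This gives three swaps, which is impossible. Therefore every pair $\{p,q\}\subseteq Y$ satisfies $q\in A(p)$ or $p\in A(q)$. Counting the pairs gives $\binom{|Y|}{2}\le 3(m-1)|Y|$, so $|Y|\le 6m-5$.
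\end{proof}

\subsection{Radial functions of translates}\label{sec:radial}

Let $B(r)$ be the closed disk of radius $r$ around the origin, and let $\mathbb S^1$ be the unit circle. If a convex body $D$ has the origin in its interior, its \emph{radial function} is $\rho_D(u)=\max\{\lambda:\lambda u\in D\}$, where $u\in\mathbb S^1$.

\begin{lemma}\label{lem:arc}
Let $D$ and $D'=D+v$ be convex bodies that both contain $B(2/3)$ and lie in $B(7/3)$, where $0<|v|\le 2/3$. Then
\[
U=\{u\in\mathbb S^1:\rho_{D'}(u)>\rho_D(u)\}
\]
is an arc of length at least $4/7$.
\end{lemma}

\begin{proof}
We may assume that $v$ points upwards. A vertical line that meets $D'$ intersects $D'\setminus D$ in an interval containing the top point of $D'$ on that line. These top points form a connected curve, the upper boundary of $D'$. Hence $D'\setminus D$ is connected, and so is $U$, which is its image under $x\mapsto x/|x|$.

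It remains to show that $U$ contains every $u\in\mathbb S^1$ whose angle with $v$ is less than $2/7$. Put
\[
z=\rho_D(u)\,u,\qquad \mu=\frac{|v|}{|z|}\in(0,1],\qquad w=|z|\Bigl(u-\frac{v}{|v|}\Bigr).
\]
Then $z\in D$, while $w$ is an interior point of $D$, because $|w|<\frac73\cdot\frac27=\frac23$. By convexity, $z-v=(1-\mu)z+\mu w$ is an interior point of $D$. So $z$ is an interior point of $D'$, which means that $u\in U$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Coloring sequences of orders}

We first prove a purely combinatorial statement.

\begin{theorem}\label{thm:orders}
Let $\pi_1,\dots,\pi_N$ be linear orders of a finite set $V$, partitioned into $k\ge3$ blocks. Suppose that any two elements swap at most twice in the whole sequence, and at most once within each block. If the positive integer $m$ satisfies
\begin{equation}\label{eq:m}
\left(6m\binom k3\right)^2<3^{m-5},
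\end{equation}
then $V$ has a three-coloring in which no $m$-prefix is monochromatic. In particular, for $k=12$ we can take $m=24$.
\end{theorem}

\begin{proof}
Let $V_i$ be the union of the $m$-prefixes of the orders in the $i$-th block. Let $X$ be the set of elements that lie in $V_i$ for at least three values of $i$. By Lemma \ref{lem:three}, we have $|X|<6m\binom k3$.

First we color $X$. As each pair swaps at most twice, the orders have at most $1+2\binom{|X|}{2}$ different restrictions to $X$. So these restrictions have at most $|X|^2$ different $(m-4)$-prefixes. In a uniformly random three-coloring of $X$, each of them is monochromatic with probability $3^{-(m-5)}$. By \eqref{eq:m}, we can fix a coloring of $X$ in which none of them is monochromatic.

Next we color $V\setminus X$. For each $i$, label $V_i\setminus X$ by applying Corollary \ref{cor:labels} to the orders of the $i$-th block, restricted to $V_i\setminus X$. An element of $V\setminus X$ receives at most two labels in total. Give it a color from $\{1,2,3\}$ that differs from all of its labels.

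Now let $E$ be the $m$-prefix of an order $\pi_t$ in the $i$-th block. If $|E\cap X|\ge m-4$, then $E$ contains the first $m-4$ elements of $X$ in $\pi_t$, so it is not monochromatic. Otherwise $|E\setminus X|\ge5$. As $E\subseteq V_i$, the set $E$ then contains the first five elements of $V_i\setminus X$ in $\pi_t$. For each $j\in\{1,2,3\}$, one of these five has label $j$, and hence a color other than $j$. So $E$ is not monochromatic in this case either.

For $k=12$ and $m=24$, inequality \eqref{eq:m} holds because $31680^2<1.1\cdot10^9<3^{19}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

John's theorem \cite{John} states that every planar convex body has an image under an invertible affine map that contains $B(1)$ and lies in $B(2)$. Affine maps take translates to translates, so we may assume that $B(1)\subseteq C\subseteq B(2)$.

Partition the plane into a grid of half-open squares of side $4/9$. Each cell lies in a disk of radius $1/3$. A translate of $C$ fits in an axis-parallel square of side $4$, so it meets at most $10\cdot10$ cells. If it contains at least $2400$ points of $P$, then it contains at least $24$ from a single cell. We color the cells separately, and so it remains to prove the following local statement.

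\begin{theorem}\label{thm:local}
Let $C$ be a convex body with $B(1)\subseteq C\subseteq B(2)$. Every finite set $P\subseteq B(1/3)$ has a three-coloring in which every translate of $C$ that contains at least $24$ points of $P$ contains two points of different colors.
\end{theorem}

\begin{proof}
For $p\in P$ let $D_p=p-C$, so that $p\in C+x$ if and only if $x\in D_p$. We have $B(2/3)\subseteq D_p\subseteq B(7/3)$. Write $\rho_p$ for the radial function of $D_p$. For $u\in\mathbb S^1$, let $\pi(u)$ be the order that lists $P$ by decreasing $\rho_p(u)$, with ties broken according to one fixed numbering of $P$. Every translate of $C$ has the form $C+\lambda u$ with $\lambda\ge0$ and $u\in\mathbb S^1$, and
\[
P\cap(C+\lambda u)=\{p\in P:\rho_p(u)\ge\lambda\}
\]
is a prefix of $\pi(u)$. Thus it suffices to color $P$ so that no $\pi(u)$ has a monochromatic $24$-prefix.

Take distinct $p,q\in P$, named so that $q$ comes first in case of a tie. We have $D_p=D_q+(p-q)$ and $|p-q|\le2/3$, so Lemma \ref{lem:arc} applies to these two bodies, in either order. The point $p$ precedes $q$ exactly on the arc $\{\rho_p>\rho_q\}$. It follows $q$ on the complementary arc, which contains $\{\rho_q>\rho_p\}$. Both arcs have length at least $4/7>2\pi/12$.

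Divide $\mathbb S^1$ into twelve equal half-open parts, and let $u$ go around the circle once, traversing the parts one after the other. By the previous paragraph, the relative order of $p$ and $q$ changes at most twice. It changes at most once within each part, as neither of the two arcs fits inside a part. In particular, $\pi(u)$ changes only finitely many times. Listing the orders met in each part as one block, we obtain a sequence that satisfies the assumptions of Theorem \ref{thm:orders} with $k=12$. That theorem gives the required coloring.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rem:sets}
Theorem \ref{thm:main} holds with the same $m$ for every convex set $K$ in the plane, even if it is unbounded or not closed. Given $P$, choose finitely many translates $K+x_i$ that cut out all the subsets of $P$ that translates of $K$ can cut out. The convex hull of the points $p-x_i$ that lie in $K$, where $p\in P$, is a compact subset of $K$. A sufficiently small closed neighborhood $C$ of this hull is a convex body with $P\cap(C+x_i)=P\cap(K+x_i)$ for all $i$, and we can apply the theorem to $C$.
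\end{remark}

\section{Open questions}\label{sec:open}

We made no attempt to optimize the constants, and a factor of $100$ is lost in the grid reduction alone. What is the smallest $m$ for which Theorem \ref{thm:main} holds, for all convex bodies or just for the disk?

Theorem \ref{thm:orders} gives $m=O(\log k)$. Can $m$ be chosen independently of $k$? In other words, is it enough to assume that any two elements swap at most twice? The prefixes of such a sequence form a dual-ABAB-free hypergraph in the sense of Keszegh and P\'alv\"olgyi \cite{KPdual}, who ask whether three colors always suffice for these hypergraphs when all edges are large.

\end{document}
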